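\documentclass{amsart}
\usepackage[hmargin=30mm, vmargin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem*{notation}{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
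\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\spec}{sp}

\begin{document}

\title[Positive energy representations of unitary groups]{Positive energy representations of unitary groups\\ of $C^*$-dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a flow on a unital $C^*$-algebra, and let $G$ be the special unitary group of a tame subalgebra $A$ of smooth elements. Examples are twisted loop groups over $C^*$-algebras, and gauge groups of manifolds and of noncommutative tori. Assume that $\alpha$ has neither ground states nor ceiling states, and that $A$ contains a full copy of $M_4(\CC)$.

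In this paper, we determine all irreducible smooth projective positive energy representations of $G\rtimes_\alpha\RR$. No highest weight or semiboundedness hypothesis is made, and $\alpha$ need not be diagonalisable. Each such representation is localised on finitely many covariant representations of $A$ whose Hamiltonian has compact resolvent, and is an integrable highest weight representation of a Kac--Moody algebra with components of type $A_\infty$ and $A^{(1)}_{m-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Lie group, possibly of infinite dimension, on which $\RR$ acts smoothly by automorphisms $\alpha_t$. A projective unitary representation of $G^\sharp:=G\rtimes_\alpha\RR$ implements $\alpha$ by a one-parameter group $e^{itH}$, and it has \emph{positive energy} when $H$ is bounded from below.

Marquis and Neeb \cite{MN17} start from the problem of finding all irreducible representations of positive energy. For Hilbert loop algebras and diagonal flows, they solve it within the class of highest weight representations, building on their study of locally finite Lie algebras \cite{MN16}. The full problem also asks for which groups positive energy alone produces a highest weight.

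It does so for loop groups of compact simple Lie groups \cite{PS86}. The strongest result of this kind is the localisation theorem of Janssens and Neeb \cite{JN24}. For the gauge group of a compact manifold with semisimple structure group and a flow without fixed points, it shows that every positive energy representation lives on finitely many closed orbits, where it is described by affine Kac--Moody algebras. Its proof uses flow boxes and an invariant measure on the manifold. For groups built from infinite-dimensional noncommutative algebras, the classifications known to us assume more than positive energy, such as semiboundedness \cite{Ne14} or the existence of a quasifinite highest weight \cite{KR93}; see also \cite{NR24}. In this paper, we solve the full problem for a large class of such groups, by proving a noncommutative localisation theorem.

\smallskip

We now describe the result. Let $\alpha$ be a pointwise norm continuous flow on a unital $C^*$-algebra $\cA$, and let $A\subseteq\cA$ be a \emph{tame} subalgebra (Definition~\ref{def:tame}). One may always take for $A$ the algebra of all $\alpha$-smooth elements. Let $G=\SU(A)$ be the connected group of unitaries whose Lie algebra is the skew-adjoint part of $\overline{[A,A]}$. By a \emph{representation} of $G^\sharp$ we always mean a smooth projective unitary representation.

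A \emph{covariant representation} $(\sigma,\cK,h)$ of $\cA$ consists of a unital representation $\sigma$ on a Hilbert space $\cK\neq0$ and a self-adjoint operator $h$ with $\sigma(\alpha_t(a))=e^{ith}\sigma(a)e^{-ith}$. We make two assumptions.
\begin{enumerate}
\item[(H1)] The flow has neither ground states nor ceiling states. Equivalently, $h$ is unbounded from below and from above in every covariant representation.
\item[(H2)] The algebra $A$ contains $\alpha$-fixed matrix units $(p_{ij})_{1\leq i,j\leq4}$ that generate $\cA$ as an ideal.
\end{enumerate}
For $\cA=C(X,M_n(\CC))$ and a flow on $X$, condition (H1) says that there is no fixed point. The matrix units in (H2) need not add up to $1$, and their invariance is only a normalisation: it can be arranged by an inner perturbation of $\alpha$, which does not affect the classification (Remark~\ref{rem:normalisation}).

We call \emph{closed orbit} an irreducible covariant representation in which $h$ has compact resolvent, taken up to unitary equivalence and up to adding a constant to $h$. For a closed orbit, $h$ has an eigenbasis $(\epsilon_k)_{k\in\ZZ}$, ordered by increasing energy, such that one of the following holds (Proposition~\ref{prop:orbits}).
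\begin{itemize}
\item \emph{Type $\infty$}: $\sigma(\cA)''=B(\cK)$. We attach to the orbit the Dynkin diagram $A_\infty$, with vertex set $\ZZ$.
\item \emph{Type $m$}: $\sigma(\cA)''$ is the commutant of the shift $\epsilon_k\mapsto\epsilon_{k+m}$. We attach to the orbit the cycle $A^{(1)}_{m-1}$, with vertex set $\ZZ/m\ZZ$.
\end{itemize}
Let $\Gamma$ be the disjoint union of these diagrams, and let $\g_\Gamma$ be the direct sum of the corresponding derived Kac--Moody algebras.

Let $N_k$ be the projection onto the closed span of the $\epsilon_l$ with $l\leq k$. We call a closed orbit \emph{summable} if $[N_0,\sigma(a)]$ is Hilbert--Schmidt for all $a\in A$. This is automatic when the eigenvalue counting function of $h$ grows polynomially. A function $\la\colon\Gamma\to\NN_0$ is \emph{admissible} if it has finite support, contained in the diagrams of summable orbits. For such a $\la$, let $\pi_\la$ be the representation of $G^\sharp$ generated in the fermionic Fock space by the tensor product of the Fermi seas $N_k$, each taken $\la_k$ times (see \S\ref{subsection:Fock}).

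\begin{thmintro}\label{thm:A}
Let $A$ be a tame subalgebra of $\cA$, and assume (H1) and (H2). Then $\la\mapsto\pi_\la$ is a bijection from the set of admissible functions on $\Gamma$ onto the set of equivalence classes of irreducible positive energy representations of $\SU(A)\rtimes_\alpha\RR$.

The Hamiltonian of $\pi_\la$ has compact resolvent, and its eigenvectors span the integrable highest weight module $L(\la)$ of $\g_\Gamma$.
\end{thmintro}

For $A=C^\infty(X,M_n(\CC))$ with $n\geq4$ and a flow of polynomial growth, Theorem~\ref{thm:A} gives back the irreducible representations found in \cite{JN24}. Orbits of type $\infty$ have no commutative counterpart. Our first application is to loop groups with an infinite-dimensional target and a twist of arbitrary order.

\begin{corintro}\label{cor:B}
Let $\varphi$ be an automorphism of a unital $C^*$-algebra $\cB$, let $n\geq4$, and let $\RR$ act by translations on
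$$A=\{a\in C^\infty(\RR,M_n(\cB)) \mid a(t+1)=\varphi^{-1}(a(t))\ \forall t\in\RR\}.$$
Then every irreducible positive energy representation of $\SU(A)\rtimes\RR$ comes from a finite-dimensional $\varphi$-equivariant quotient of $\cB$. If $\cB$ has no nonzero finite-dimensional representation, only the trivial representation occurs.
\end{corintro}

In particular, the positive energy representations of \cite{Ne14,MN17} have no analogue when the Hilbert--Schmidt unitary group is replaced by the full unitary group. In our second application, all closed orbits are of type $\infty$.

\begin{corintro}\label{cor:C}
Let $A$ be the smooth noncommutative torus with irrational parameter and unitary generators $U,V$, and let $\alpha_t(U)=e^{it\gamma_1}U$ and $\alpha_t(V)=e^{it\gamma_2}V$ with $(\gamma_1,\gamma_2)\neq0$.
\begin{enumerate}
\item If $\gamma_1,\gamma_2$ are rationally independent, every irreducible positive energy representation of $\SU(A)\rtimes_\alpha\RR$ is trivial.
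\item Otherwise, these representations are parametrised by the finitely supported functions $\TT\to\NN_0$.
\end{enumerate}
\end{corintro}

The construction of $\pi_\la$ is classical \cite{PS86,CR87}, and homomorphisms to $\mathfrak{gl}_\infty$ were used to describe highest weight modules in \cite{KR93}. The content of Theorem~\ref{thm:A} is that there is nothing else. The plan of first extending a representation to measurable elements and then localising it is taken from \cite{JN24}, but both steps need different arguments here. In Section~\ref{section:reduction}, we bound the generators of $G$ by the $C^*$-norm. In Section~\ref{section:consequences}, which is the heart of the proof, we use positive energy to express the generators of one $2\times2$ corner of $A$ through those of a commuting corner, and we deduce that they depend compactly on their argument. Section~\ref{section:minimal} produces the highest weight vector.

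Hypothesis (H1) cannot be dropped (Remark~\ref{rem:sharp}). The theorem does not cover the Hilbert loop groups themselves, which come from non-unital algebras. Nor does it cover $2\times2$ or $3\times3$ matrix units, or flows of exponential growth on $A$, all of which \cite{JN24} allows over a manifold.

\section{Preliminaries}

\begin{notation}
We write $\NN_0=\{0,1,2,\dots\}$. Scalar products are linear in the second variable. The letter $C$ denotes constants that may change from line to line.
\end{notation}

\subsection{Tame subalgebras}

\begin{definition}\label{def:tame}
A dense unital $\alpha$-invariant $*$-subalgebra $A\subseteq\cA$ is \emph{tame} if it is a Fr\'echet space for some $*$-invariant norms $\|\cdot\|=|\cdot|_0\leq|\cdot|_1\leq\cdots$, the flow is smooth on $A$, and
\begin{equation}\label{eq:tame}
|ab|_n\leq C_n\big(|a|_n\|b\|+\|a\|\,|b|_n\big),\qquad |\alpha_t(a)|_n\leq C_n(1+|t|)^{C_n}|a|_n .
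\end{equation}
\end{definition}

By the Leibniz rule and the Landau--Kolmogorov inequalities, the smooth vectors of an action of $\RR^k$ on $\cA$ are tame for each one-parameter subgroup of that action. So is $C^\infty(X,M_n(\CC))$, for a flow on a compact manifold $X$ whose derivatives grow polynomially.

Iterating \eqref{eq:tame} shows that the Neumann series of $a\in A$ converges in $A$ when $\|a\|<1$. Hence $A$ is inverse closed in $\cA$. Let $\s=\overline{[A,A]}$ be the common kernel of the continuous traces of $A$. The exponentials of the skew-adjoint elements of $\s$ generate the Lie group $G=\SU(A)$, for which the logarithm is a chart (see \cite[Chapter~IV]{Ne06}).

Set $D:=-i\frac{d}{dt}|_{t=0}\alpha_t$. For $\chi\in C_c^\infty(\RR)$, write $\chi(\gamma)=\int f(t)e^{it\gamma}dt$ and set $\chi(D)a:=\int f(t)\alpha_t(a)\,dt$. These operators are continuous on $\cA$ and on $A$. Let $\spec(a)$ be the Arveson spectrum of $a$ \cite[\S3.2.3]{BR87}. We call $a$ \emph{band-limited} if $\spec(a)$ is compact, and we write $A[r,R]$ and $\cA[r,R]$ for the spaces of elements with spectrum in $[r,R]$. Band-limited elements form a dense subalgebra of $A$, on which $\spec(ab)\subseteq\spec(a)+\spec(b)$ and $\spec(a^*)=-\spec(a)$.

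\begin{lemma}\label{lemma:inner}
Let $y=y^*\in\s$, and define $u_t$ by $u_0=1$ and $\dot u_t=iu_t\alpha_t(y)$. Then $t\mapsto(u_t,t)$ is a smooth one-parameter subgroup of $G^\sharp$, and $A$ is tame for the flow $\alpha'_t=\Ad(u_t)\circ\alpha_t$.
\end{lemma}
\begin{proof}
The Dyson series of $u_t$ converges in $A$, and $u_{t+s}=u_t\alpha_t(u_s)$. For a continuous trace $\tau$ and small $t$, we have $\frac{d}{dt}\tau(\log u_t)=i\tau(\alpha_t(y))=0$, so that $u_t$ is a smooth curve in $G$. For $|t|\leq2^k$, the element $u_t$ is a product of $2^k$ unitaries $\alpha_s(u_{t/2^k})$ with $|s|\leq|t|$. Halving this product $k$ times, we get from \eqref{eq:tame} that $|u_t|_n\leq C(2C_n)^k(1+|t|)^{C_n}$. Thus $|u_t|_n$ grows polynomially.
\end{proof}

We call $\alpha'$ an \emph{inner perturbation} of $\alpha$. Its generator is $D'=D+\ad y$, and $\|u_t-1\|\leq|t|\,\|y\|$. It defines the same group $G^\sharp$, and covariant representations for the two flows correspond under $h'=h+\sigma(y)$. In particular, (H1) is preserved.

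\subsection{Rows}
We assume (H1) and (H2) from now on. Set $p_i:=p_{ii}$ for $1\leq i\leq4$, and $p_0:=1-p_1-\dots-p_4$. Set $A_{ij}:=p_iAp_j$ and $\cA_{ij}:=p_i\cA p_j$. If $p_0=0$, the index $0$ is to be ignored. An element of a single block with $i\neq j$ is called \emph{off-diagonal}. For a finite family $v=(v_l)$, we write $vv^*:=\sum_lv_lv_l^*$ and $\|v\|:=\|vv^*\|^{1/2}$.

\begin{lemma}\label{lemma:rows}
Let $j\neq0$ and $r,\eps>0$. There is a finite family $v$ of band-limited elements of $Ap_j$ with spectrum in $[r,\infty)$ such that $\|vv^*-1\|<\eps$. The same holds for $(-\infty,-r]$.
\end{lemma}
\begin{proof}
Since $p_j$ generates $\cA$ as an ideal, there is a finite band-limited family $c$ in $Ap_j$ with $cc^*$ close to $1$. Multiplying by $c$ on the right and increasing $r$, we see that it suffices to find $v$ in $A$.

Consider the band-limited $a\in A$ with spectrum in $[r+1,\infty)$. If they generated a proper right ideal of $\cA$, some state would vanish on all $aa^*$. By averaging, we could choose this state invariant. Its GNS Hamiltonian would then satisfy $h\geq-r-1$, contradicting (H1). So there is a finite family $w$ of such elements with $ww^*\geq1$.

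Choose a nonconstant real polynomial $P$ with $|P(s)^2s-1|<\eps$ on $[1,\|w\|^2]$. Choose $\chi$ with support in $[-1/\deg P,1/\deg P]$ whose kernel $f$ is a probability density, and set $g:=\chi(D)(ww^*)$. Then $1\leq g\leq\|w\|^2$ and $P(g)\in A[-1,1]$. The element
$$P(g)gP(g)=\int f(t)\,\big(P(g)\alpha_t(w)\big)\big(P(g)\alpha_t(w)\big)^*dt$$
is at distance less than $\eps$ from $1$, and a Riemann sum provides $v$. The other sign is symmetric.
\end{proof}

Let $j\notin\{0,i\}$. A \emph{row} in $A_{ij}$ is a finite band-limited family $v$ in $A_{ij}$ such that $vv^*$ is invertible in $A_{ii}$. It is a positive (resp.\ negative) \emph{$(r,\eps)$-row} if its entries have spectrum in $[r,\infty)$ (resp.\ $(-\infty,-r]$) and $\|vv^*-p_i\|<\eps$. By Lemma~\ref{lemma:rows}, such rows always exist. It follows that the off-diagonal elements generate $A$. Together with their commutators they also span $[A,A]$, because $[x,bc]=[xb,c]-[b,cx]$.

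\subsection{Closed orbits}

\begin{definition}
A functional $\omega\in\cA^*$ is \emph{discrete} if it satisfies the following two conditions:
\begin{enumerate}
\item[(D1)] The curve $t\mapsto\omega\circ\alpha_t$ is norm continuous and has relatively compact range.
\item[(D2)] For each $R$, the map $\cA[-R,R]\to\cA^*\colon x\mapsto\omega(\,\cdot\,x)$ is compact.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:orbits}
The discrete functionals form the predual of a direct summand $M$ of $\cA^{**}$. One has $M=\prod_oM_o$, where $o=(\sigma,\cK,h)$ runs through the closed orbits and $M_o\cong\sigma(\cA)''$.

For each $o$, there is an orthonormal basis $(\epsilon_k)_{k\in\ZZ}$ of $\cK$, with each $\epsilon_k$ in one of the blocks $\sigma(p_i)\cK$, such that $h\epsilon_k=d_k\epsilon_k$ and $d_k\leq d_{k+1}$. Either $M_o=B(\cK)$, or there are $m\geq4$ and $\gamma>0$ such that $d_{k+m}=d_k+\gamma$ and $M_o$ is the commutant of the shift $\epsilon_k\mapsto\epsilon_{k+m}$.
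\end{prop}
\begin{proof}
The functionals satisfying (D2) form a closed invariant $\cA$-subbimodule of $\cA^*$, that is, the predual of a direct summand of $\cA^{**}$ \cite[III.2]{Ta79}. This space is thus self-adjoint, so that the maps $x\mapsto\omega(x\,\cdot\,)$ are also compact on $\cA[-R,R]$. If $\omega$ is discrete and $c$ is band-limited, then
$$\omega(\,\cdot\,c)\circ\alpha_t=(\omega\circ\alpha_t)(\,\cdot\,\alpha_{-t}(c))$$
stays in a compact set by (D1) and (D2), and likewise for $\omega(c\,\cdot\,)$. Hence the discrete functionals also form a closed invariant subbimodule. This defines $M$.

Let $M_\gamma:=\{x\in M\mid\alpha_t(x)=e^{it\gamma}x\ \forall t\}$ be the space of eigenoperators of \emph{frequency} $\gamma$. By (D1), the eigenvectors of $\alpha$ are total in $M_*$, and the eigenoperators are weakly total in $M$. In particular, a bounded sequence of eigenoperators with distinct frequencies tends weakly to $0$. Passing to biduals in (D2) and using $|\omega(x^*x)|\leq\|x\|\,\|\omega(\,\cdot\,x)\|$, we also obtain:
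\begin{itemize}
\item[($*$)] A bounded, weakly null sequence of eigenoperators with bounded frequencies tends strongly to $0$.
\end{itemize}

A diffuse von Neumann algebra contains a weakly null sequence of unitaries, so $M_0$ is atomic by ($*$). Let $q$ be a minimal projection of $M_0$. Each nonzero $qM_\gamma q$ is spanned by a unitary of $qMq$, and the corresponding frequencies form a subgroup of $\RR$, which is discrete by ($*$). Hence either $qMq=\CC q$, or $qMq\cong L^\infty(\TT)$ is generated by a unitary $u$ of frequency $\gamma>0$.

The central support $z$ of $q$ in $M$ is invariant. Write $z=\sum_{k\in J}q_k$, where the $q_k$ are minimal projections of $M_0$, each under some $p_i$. As $q_kMq\neq0$, this space contains a nonzero eigenoperator, which after scaling is a partial isometry $s_k$ from $q$ to $q_k$. Thus $zM\cong B(\ell^2J)\mathbin{\overline\otimes}qMq$. Consider the partial isometries $s_k$ in the first case, and $s_ku^n$ with $n\in\ZZ$ in the second. Every injective sequence of them is weakly null. By ($*$), only finitely many have their frequency in a given bounded interval. In particular, $m:=|J|$ is finite in the second case, and $m\geq4$ by (H2).

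These partial isometries form an orthonormal eigenbasis in the GNS representation of the invariant normal state with support $q$. This covariant representation is irreducible and has compact resolvent, so it is a closed orbit. By (H1), ordering the basis by frequency gives the stated description. The summands $zM$ exhaust $M$.

Conversely, the matrix coefficients between eigenvectors of a closed orbit $(\sigma,\cK,h)$ are clearly discrete. By irreducibility, $\sigma$ is then a normal representation of one summand $zM$. Applying the above partial isometries to an eigenvector of $h$ in $\sigma(q)\cK$ identifies it with the orbit just constructed.
\end{proof}

\begin{remark}\label{rem:orbits}
(1) In type $m$, the algebra $\sigma(\cA)$ is an invariant, weakly dense subalgebra of $C(\TT,M_m(\CC))$. As the eigenspaces are finite-dimensional, it is the whole algebra. Its irreducible representations form a periodic orbit of $\alpha$. Conversely, an orbit of $m$-dimensional irreducible representations with minimal period $\ell>0$ yields a closed orbit of type $m$ on $L^2([0,\ell],\CC^m)$.

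(2) If the number of eigenvalues of $h$ in $[-R,R]$ grows polynomially in $R$, then the orbit is summable. Indeed, each $a\in A$ is a sum of elements $a_j\in A[-2^j,2^j]$ whose norms decay faster than any power of $2^{-j}$, while the rank of $[N_0,\sigma(a_j)]$ is bounded by a polynomial in $2^j$.
\end{remark}

\subsection{Currents}\label{subsection:currents}
A representation of $G^\sharp$ lifts to a smooth unitary representation $\pi$ of a central Lie group extension of $G^\sharp$ by $\TT$ \cite[\S4]{JN19}. The complexified Lie algebra $\widehat\s$ of this group is a central extension of $\s\rtimes\CC D$. We denote its elements by the same symbols as the operators they define on the space $\cH^\infty$ of smooth vectors. Assume that the self-adjoint lift $H$ of $D$ satisfies $H\geq0$. Let $P_E$ be its spectral projection for $[0,E]$, and set $\cH_E:=P_E\cH$ and $\cH_\fin:=\bigcup_E\cH_E$.

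The matrix units define a subgroup $K\cong\SU(4)$ of $G$. It lifts uniquely to the central extension, and commutes with $H$. Let $S$ be its diagonal torus. The blocks $A_{ij}$ with $i\neq j$ have distinct nonzero $S$-weights, and two of these weights are opposite only for opposite blocks $A_{ij}$, $A_{ji}$. Hence each off-diagonal $a$ has a unique lift $e(a)\in\widehat\s$ of the same weight, which we call its \emph{current}. For $a,b$ in opposite blocks, set $T(a,b):=[e(a),e(b)]$. Comparing weights, we get $e(a)^*=e(a^*)$ and $e^{itH}e(a)e^{-itH}=e(\alpha_t(a))$, as well as
\begin{equation}\label{eq:relations}
[e(a),e(c)]=e([a,c])\quad\text{for non-opposite blocks},\qquad[T(a,b),e(c)]=e([[a,b],c]).
\end{equation}
For distinct $i,j,k$ and $a\in A_{ij}$, $b\in A_{jk}$, $c\in A_{ki}$, this and the Jacobi identity give
\begin{equation}\label{eq:Jacobi}
[e(a),e(b)]=e(ab),\qquad T(c,ab)=T(bc,a)+T(ca,b).
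\end{equation}

Extend the currents to the completion of $\cH^\infty$ in the graph topology of the algebra they generate. For $\xi\in\cH^\infty$, the curve $e^{itH}\xi$ grows polynomially in this topology by \eqref{eq:tame}. The completion thus contains $\chi(H)\xi$ for $\chi\in C_c^\infty(\RR)$, and $\xi$ is a limit of such vectors. Let $\cD$ be the span of the vectors $e(a_1)\cdots e(a_k)\chi(H)\xi$ with $k\geq0$ and band-limited $a_i$, and set $\cD_E:=\cD\cap\cH_E$. Then $\cH_E\subseteq\overline{\cD_{E+1}}$, and products of currents applied to a vector of $\cD$ depend continuously on their arguments in $A$. The usual spectral calculus gives, for $\xi,\eta\in\cD$,
\begin{equation}\label{eq:spectral}
\begin{gathered}
\spec(e(a)\xi)\subseteq\spec(a)+\spec(\xi),\\
\langle\eta,e(a)\xi\rangle=\langle\eta,e(\chi(D)a)\xi\rangle\quad\text{if $\chi=1$ near $\spec(\eta)-\spec(\xi)$,}
\end{gathered}
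\end{equation}
where the spectrum of a vector refers to $H$. In particular, $\cD\subseteq\cH_\fin$, and
\begin{equation}\label{eq:PEC}
e(a)^*\cD_E=0\quad\text{if $\spec(a)\subseteq(E,\infty)$.}
\end{equation}

\section{Reduction steps}\label{section:reduction}

Let $\pi$ be a positive energy representation. We call a band-limited off-diagonal element $a\in A$ \emph{bounded} if $e(a)$ is bounded on each $\cD_E$. In that case, $a^*$ is bounded as well. We call $\pi$ \emph{locally bounded} if for each $E$ there is some $C_E$ such that
$$|\langle\eta,e(a)\xi\rangle|\leq C_E\|a\|\,\|\xi\|\,\|\eta\|\quad\text{for all off-diagonal $a\in A$ and $\xi,\eta\in\cD_E$.}$$
The aim of this section is to reduce to the locally bounded case.

\subsection{Perturbing the flow}

\begin{prop}\label{prop:perturb}
There is an inner perturbation $\alpha'$ of $\alpha$ fixing the matrix units, such that $\pi$ has positive energy for $\alpha'$ and such that the following holds for $\alpha'$:
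\begin{itemize}
\item[(B)] For all $r,\eps>0$ and $j\notin\{0,i\}$, the block $A_{ij}$ contains positive and negative $(r,\eps)$-rows with bounded entries.
\end{itemize}
\end{prop}
\begin{proof}
Let $V\subseteq\widehat\s$ be the linear span of $\Ad(G)H$. We first show that $V\cap e(A_{ij})$ is dense in $e(A_{ij})$ for $i\neq j$. The closure $\overline V$ is stable under brackets with currents, so it contains $[H,e(a)]=e(Da)$ for all off-diagonal $a$. It therefore contains $e(v_l)$ for a positive row $v$ in $A_{12}$. Hence it contains
$$\sum_l[[e(x),e(v_l)],e(v_l^*)]=e(xvv^*)\quad\text{for all $x\in A_{31}$,}$$
and in particular $e(p_{31})$. Consequently, $\overline V$ contains the Lie algebra of $K$, and then all vectors of nonzero $S$-weight. As $\widehat\s$ has only finitely many weights, the projections onto the weight spaces preserve $V$. This proves the claim.

Fix a smooth function $\theta$ with $\theta=0$ on $(-\infty,\frac12]$ and $\theta=1$ on $[\frac34,\infty)$. For each integer $k\geq1$ and each block as in (B), choose a positive $(k,1/k)$-row $v$, say with spectrum in $[k,R]$. Set $\chi(\gamma):=\theta(\gamma/k)-\theta(\gamma/3R)$. Then $\chi(D)v=v$, and the kernel $f$ of $\chi$ satisfies $\int|tf(t)|\,dt\leq C/k$, with $C$ depending only on $\theta$. Choose a family $c$ in the same block with
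$$e(c_l)\in V,\qquad\|c\|\leq2,\qquad\|\chi(D)c-v\|\leq1/k.$$
Do the same for negative rows.

The countably many elements $e(c_l)$ lie in the span of a sequence $\Ad(g_n)H$. Choose $t_n>0$ with $\sum t_n=1$ such that $\sum t_n\Ad(g_n)H$ converges in the Fr\'echet space $\widehat\s$. Let $H'$ be the average of this sum over a finite subgroup $\Phi\subseteq K$ acting irreducibly on $\CC^4$. The nontrivial $K$-types in $\widehat\s$ are $\CC^4$, its dual and $\mathfrak{sl}_4(\CC)$, none of which has a nonzero $\Phi$-fixed vector. So $H'$ is $K$-invariant. It is the Hamiltonian of an inner perturbation $\alpha'$ with generator $D'=D+\ad y$, which fixes the matrix units. Moreover,
$$H'\geq|\Phi|^{-1}t_n\Ad(g_n)H\geq0\quad\text{for all $n$.}$$
Hence each $e(c_l)$ is form bounded with respect to $H'$.

Set $v':=\chi(D')c$. Its entries have $\alpha'$-spectrum in $[k/2,3R]$, and their currents $\int f(t)e^{itH'}e(c_l)e^{-itH'}dt$ are again form bounded. By \eqref{eq:spectral}, these entries are bounded for $\alpha'$. Finally,
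$$\|v'-v\|\leq\frac1k+2\|y\|\,\|c\|\int|tf(t)|\,dt\leq\frac Ck.$$
Letting $k\to\infty$ yields (B).
\end{proof}

\subsection{Continuity in the \texorpdfstring{$C^*$}{C*}-norm}

\begin{prop}\label{prop:bounded}
If (B) holds, then $\pi$ is locally bounded. In particular, $\pi$ is locally bounded if $H$ has compact resolvent.
\end{prop}
\begin{proof}
Fix $E$ and a unit vector $\xi\in\cD_E$, and set $\psi(a,b):=\langle\xi,T(a,b)\xi\rangle$. By \eqref{eq:PEC},
\begin{equation}\label{eq:sign}
\psi(a^*,a)=\|e(a)\xi\|^2\ \text{ if $\spec(a)\subseteq(E,\infty)$},\qquad\psi(a^*,a)\leq0\ \text{ if $\spec(a)\subseteq(-\infty,-E)$}.
\end{equation}
Choose $n$ such that, for each $R$, the form $\psi$ is $|\cdot|_n$-bounded on elements of $A[-R,R]$. For $0<\delta\leq1$, consider the norm $\nu:=\|\cdot\|+\delta|\cdot|_n$. The constants below may depend on $E$, on $n$, and on the intervals and rows involved, but not on $\xi$ or $\delta$. By \eqref{eq:tame}, we have $\nu(ab)\leq C\nu(a)\nu(b)$ and $\nu(\alpha_t(a))\leq C(1+|t|)^C\nu(a)$. Set
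$$\mu(b):=\sup_{\nu(a)\leq1}|\psi(a,b)|,\qquad\mu_R:=\sup\{\mu(b)\mid b\in A[-R,R]\text{ off-diagonal},\ \nu(b)\leq1\}.$$
For $b\in A[-R,R]$, \eqref{eq:spectral} allows us to replace $a$ in $\psi(a,b)$ by some $\chi(D)a\in A[-R-E-1,R+E+1]$. Hence $\mu_R<\infty$. Moreover, $\mu(b^*)=\mu(b)$, and \eqref{eq:Jacobi} gives
\begin{equation}\label{eq:Leibniz}
\mu(ab)\leq C\big(\mu(a)\nu(b)+\nu(a)\mu(b)\big)\quad\text{for $a\in A_{ik}$, $b\in A_{kj}$ and distinct $i,j,k$.}
\end{equation}
Fix $R_0$ such that each $A_{jk}$ with distinct $j,k\neq0$ contains a row with spectrum in $[4,R_0]$ and a row with spectrum in $[-R_0,-4]$.

(1) \emph{For each $R$, one has $\mu_R\leq C\mu_{R_0}$.} It suffices to prove $\mu_{R+1}\leq C\mu_R$ for $R\geq R_0$. Taking adjoints, we need only consider blocks $A_{ij}$ with $j\neq0$. By a partition of unity, we need only bound $\mu(b)$ when $\nu(b)\leq1$ and $\spec(b)\subseteq\pm[R-1,R+1]$. We treat the plus sign, the other being symmetric.

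Take $k\notin\{0,i,j\}$ and a row $w$ in $A_{jk}$ with spectrum in $[-R_0,-4]$. Then $b=\sum_lb_lw_l^*$, where $b_l:=b(ww^*)^{-1}w_l$. Choose $\chi=1$ near $[R-1,R+1]$ with support in $(R-2,R+2)$, and $\chi_1=1$ on $[-2,R-2]$ with support in $[-R,R]$. Then
$$b=\chi(D)b=\sum_l\chi(D)\big((\chi_1(D)b_l)\,w_l^*\big).$$
Both factors on the right lie in $A[-R,R]$, and \eqref{eq:Leibniz} gives $\mu(b)\leq C\mu_R$.

(2) \emph{If $v\in A[2E+2,R]$ is bounded, then $\mu(v)\leq C\mu_{R_0}^{1/2}$.} Indeed, by \eqref{eq:PEC} and \eqref{eq:spectral},
$$\psi(a,v)=\langle e(a^*)\xi,e(v)\xi\rangle=\langle e(a')\xi,e(v)\xi\rangle$$
for some $a'=\chi(D)a^*\in A[E+1,R+E+1]$. Here $\|e(v)\xi\|\leq C$, while $\|e(a')\xi\|^2\leq C\mu_{R_0}\nu(a)^2$ by \eqref{eq:sign} and (1).

(3) \emph{For all sufficiently small $\delta$, one has $\mu_{R_0}\leq C$.} Set $R_1:=R_0+E+1$, and let $x\in A_{ij}$ have spectrum in $[-R_1,R_1]$, with $\nu(x)\leq1$ and $j\neq0$. Take $k\notin\{0,i,j\}$ and a positive $(R_1+2E+2,\eps)$-row $v$ in $A_{jk}$ with bounded entries. For small $\delta$, we have $\nu(vv^*-p_j)<\eps$. By \eqref{eq:sign} and \eqref{eq:Jacobi},
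$$0\leq\sum_l\psi(v_l^*x^*,xv_l)=\psi(vv^*x^*,x)+\sum_l\psi(v_l^*x^*x,v_l).$$
A negative row gives the opposite inequality. With (1) and (2), we deduce that
$$|\psi(x^*,x)|\leq C\eps\mu_{R_0}+C_\eps\mu_{R_0}^{1/2},$$
where $C$ does not depend on $\eps$. Taking adjoints covers the case $j=0$. By polarisation, $\mu_{R_0}$ itself satisfies an inequality of the same form. Choosing $\eps$ small enough proves (3).

Letting $\delta\to0$, we obtain from (1) and (3) that
\begin{equation}\label{eq:psi}
|\psi(a,b)|\leq C\|a\|\,\|b\|\quad\text{for $b\in A[-R,R]$,}
\end{equation}
where $C$ depends only on $E$, $R$ and $n$. But \eqref{eq:psi} shows that we may take $n=0$, whatever $\xi$ is. So \eqref{eq:psi} holds uniformly for all unit vectors $\xi\in\cD_E$.

Finally, let $x\in A_{ij}$, where again we may assume $j\neq0$. Take a row $v$ in $A_{jk}$, $k\notin\{0,i,j\}$, with bounded entries and spectrum in some $[2E+2,R]$. Write $x=\sum_lx_lv_l^*$ with $x_l:=x(vv^*)^{-1}v_l$. For $\xi,\eta\in\cD_E$, equations \eqref{eq:Jacobi} and \eqref{eq:PEC} give
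$$\langle\eta,e(x)\xi\rangle=-\sum_l\langle e(v_l)\eta,e(x_l)\xi\rangle.$$
As in (2), we may replace $x_l$ by some $\chi(D)x_l\in A[E+1,R+E+1]$. The proposition now follows from \eqref{eq:sign} and \eqref{eq:psi}.
\end{proof}

\subsection{Locally bounded representations}
Let $\pi$ be locally bounded. Then $e(a)$ extends to a sesquilinear form on $\cH_\fin$ for each $a\in\cA_{ij}$ with $i\neq j$, and $P_Ee(a)P_E$ is a bounded operator. For band-limited $a$, this form is an operator on $\cH_\fin$ which is bounded on each $\cH_E$. The relations of \S\ref{subsection:currents} extend by continuity. They hold as identities of forms when one of the arguments is not band-limited. Let $\UU$ be the unital algebra generated by the currents of the band-limited elements of $A$.

\begin{lemma}\label{lemma:commutant}
\begin{enumerate}
\item If a subspace $\cX\subseteq\cH_\fin$ is invariant under $\UU$ and all $e^{itH}$, then $\overline\cX$ is invariant under $G^\sharp$.
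\item A unitary that intertwines the Hamiltonians and the band-limited currents of two locally bounded representations is an equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X$ be a symmetric linear combination of operators $e(a)$ and $T(a,b)$ with band-limited arguments in $A$. It lifts some $x=x^*\in\s$, and it is essentially self-adjoint on $\cH^\infty$. By \S\ref{subsection:currents}, the spaces $\cD$ and $\cH_\fin$ are also cores for its closure. The elements $e^{ix}$ generate a dense subgroup of $G$. This proves (2).

In (1), the projection onto $\overline\cX$ commutes with $H$. Since $\UU^*=\UU$, the algebra $\UU$ preserves $\cX^\perp\cap\cH_\fin$, and hence also $\overline\cX\cap\cH_\fin$. So the projection commutes with each $X$ on a core, and therefore with $e^{iX}$.
\end{proof}

\section{Consequences of the positive energy condition}\label{section:consequences}

\begin{convention}
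In this section, $\pi$ is an irreducible locally bounded representation, and the infimum of the spectrum of $H$ is $0$.
\end{convention}

Let $\cN$ be the von Neumann algebra generated by the lifts of $\exp(a-a^*)$, for $a\in A_{12}$. By \eqref{eq:relations}, the corresponding unitaries for $A_{34}$ lie in $\cN'$. The group $e^{itH}$ normalises $\cN$. The Borchers--Arveson Theorem \cite[Theorem~3.2.46]{BR87} then states that its action on $\cN$ is implemented by a one-parameter group of unitaries of $\cN$ with positive generator. In particular, the centre of $\cN$ commutes with $H$.

The generators of $S$ are combinations of the $T(p_{ij},p_{ji})$, so they are bounded on $\cH_1$. Hence only finitely many $S$-weights occur in $\cH_1$. Fix a total order on the weight lattice, compatible with addition. Let $\beta_0$ be the largest weight such that the spectrum of $H$ on the weight space $\cH^{\beta_0}$ contains $0$. Choose $\delta>0$ such that $H>4\delta$ on $\cH^{\beta_0+\beta}$ for every positive weight $\beta$ of an off-diagonal block. Set
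$$\cV:=\cH^{\beta_0}\cap\cH_\delta\neq0,$$
and let $Q$ be the projection onto $\cV$. If $a$ has positive weight, then
\begin{equation}\label{eq:gap}
e(a)Q=0\ \text{ if $\spec(a)\subseteq(-\infty,3\delta]$},\qquad Qe(a)=0\ \text{ if $\spec(a)\subseteq[2\delta,\infty)$}.
\end{equation}

\begin{lemma}\label{lemma:factor}
The centre of $\cN$ commutes with all $T(a,b)$ with band-limited arguments, and it contains a minimal projection $Z$ with $Z\geq Q$.
\end{lemma}
\begin{proof}
Let $Y$ be a central projection of $\cN$, and let $X$ be a symmetric combination of such operators $T(a,b)$. Since $X$ lifts a block diagonal element, $e^{itX}$ normalises $\cN$. So $Y_t:=e^{itX}Ye^{-itX}$ is again central. Thus $Y_tP_E$ and $YP_E$ are commuting projections, and
$$\|(Y_t-Y)P_E\|=\|(Ye^{-itX}-e^{-itX}Y)P_E\|\leq2|t|\,\|XP_E\|.$$
They therefore coincide for small $t$. Differentiating, we see that $Y$ commutes with $X$ on $\cH_\fin$. In particular, $Y$ commutes with $S$, and hence with $Q$.

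By \eqref{eq:gap} and its adjoint, each band-limited current is a sum $e(a')+e(a'')$ with $e(a')Q=0=Qe(a'')$. Consider a product of currents and operators $T(a,b)$, compressed by $Q$. If it contains a current, we move the two parts of that current to the right and to the left respectively, which leaves only shorter products. By induction, $Q\UU Q=Q\UU_0Q$, where $\UU_0$ is the unital algebra generated by the $T(a,b)$.

It follows that $\UU Y\cV$ is orthogonal to $\UU(1-Y)\cV$. By Lemma~\ref{lemma:commutant} and irreducibility, $YQ\in\{0,Q\}$. The smallest central projection $Z\geq Q$ is then minimal.
\end{proof}

\begin{prop}\label{prop:compact}
For all $i\neq j$ and $E>0$, the map $\cA_{ij}\to B(\cH)\colon a\mapsto P_Ee(a)P_EZ$ is compact.
\end{prop}
\begin{proof}
(1) We first express one corner through another. Take a positive row $v$ in $A_{14}$ and a negative row $w$ in $A_{23}$, with spectra outside $[-2E,2E]$, and set $u_n:=w_n^*\in A_{32}$. Each $a\in\cA_{12}$ can be written as
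$$a=\sum_{l,n}v_l\,b_{ln}\,u_n,\quad\text{where}\quad b_{ln}:=v_l^*(vv^*)^{-1}a\,(ww^*)^{-1}w_n\in\cA_{43}.$$
We have $e(v_lb_{ln}u_n)=[[e(v_l),e(b_{ln})],e(u_n)]$, and $P_{2E}e(v_l)=P_{2E}e(u_n)=0$ by \eqref{eq:PEC}. Writing $k$ for the pair $(l,n)$ and $W_k:=-e(v_l)e(u_n)$, we obtain the finite sum
\begin{equation}\label{eq:key}
P_{2E}\,e(a)\,P_{2E}=\sum_kP_{2E}\,e(b_k)\,W_k\,P_{2E}.
\end{equation}
Here $b_k\in\cA_{43}$ depends linearly and boundedly on $a$, while $W_k$ does not depend on $a$. Fix $F\geq E$ with $W_k\cH_{2E}\subseteq\cH_F$ for all $k$.

(2) We next separate the two corners. On $Z\cH$, consider the factor $\cN_1:=Z\cN$ and its commutant $\cN_2$. By the Borchers--Arveson Theorem, $e^{itH}=e^{itH_1}e^{itH_2}$ on $Z\cH$, with $H_s$ affiliated with $\cN_s$ and with $0$ as the infimum of the spectrum of $H_1$. Nonzero projections of $\cN_1$ and of $\cN_2$ have a nonzero product. As $\cV\subseteq Z\cH$, the spectrum of $H_2$ thus also has infimum $0$.

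Let $q_s^E\neq0$ be the spectral projection of $H_s$ for $[0,E]$, and set $q^E:=q_1^Eq_2^E$. Then $ZP_E\leq q^E\leq P_{2E}$. The currents of $\cA_{12}$ and of $\cA_{43}$ are limits of combinations of unitaries of $\cN$ and of $\cN'$ respectively. Hence they commute with $Z$, and
$$q^Ee(a)q^E=X(a)\,q_2^E,\qquad q^Fe(b_k)q^F=q_1^F\,Y(b_k)$$
for some $X(a)\in q_1^E\cN_1q_1^E$ and $Y(b_k)\in q_2^F\cN_2q_2^F$. Equation \eqref{eq:key} becomes
\begin{equation}\label{eq:key2}
X(a)\,q_2^E=\sum_kq_1^E\cdot q_2^EY(b_k)\cdot ZW_kq^E.
\end{equation}

Since $\cN_1$ is a factor, multiplication is injective on the algebraic tensor product of $\cN_1$ and $\cN_2$. Since the spatial norm is the smallest $C^*$-norm on that tensor product, $XY\mapsto X\otimes Y$ extends to a representation of $C^*(\cN_1,\cN_2)$ on $Z\cH\otimes Z\cH$ \cite[IV.4]{Ta79}. By Arveson's extension theorem, it extends further to a unital completely positive map $\Theta$ on $B(Z\cH)$, which is a bimodule map over $C^*(\cN_1,\cN_2)$ \cite[\S\S1.5--1.6]{BO08}. Apply $\Theta$ to \eqref{eq:key2}, set $\Theta_k:=\Theta(ZW_kq^E)$, and fix a unit vector $\zeta\in Z\cH_E$. We get
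\begin{equation}\label{eq:key3}
\langle\eta,e(a)\xi\rangle=\sum_k\big\langle\eta\otimes q^Fe(b_k^*)\zeta,\ \Theta_k(\xi\otimes\zeta)\big\rangle\quad\text{for all $\xi,\eta\in Z\cH_E$.}
\end{equation}

(3) We use \eqref{eq:key3} twice. First fix $\xi$. The vector $\Theta_k(\xi\otimes\zeta)$ defines an antilinear Hilbert--Schmidt operator on $Z\cH$, and $P_Ee(a)\xi$ is the sum of the images of the vectors $q^Fe(b_k^*)\zeta$ under these operators. So $a\mapsto P_Ee(a)\xi$ is compact on $\cA_{12}$, for all $E$ and all $\xi\in Z\cH_\fin$.

The roles of the two corners, and of $\cN_1$ and $\cN_2$, can be exchanged in this argument. Hence $b\mapsto P_{2F}e(b)\zeta$ is compact on $\cA_{34}$. Now take the supremum in \eqref{eq:key3} over unit vectors $\xi,\eta$:
$$\|ZP_Ee(a)P_E\|\leq C\sum_k\|P_{2F}e(b_k^*)\zeta\|.$$
This shows that $a\mapsto ZP_Ee(a)P_E$ is compact on $\cA_{12}$. As $Z$ commutes with these currents, the same holds on $\cA_{21}$.

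(4) Call $(i,j)$ \emph{good} if $a\mapsto ZP_Ee(a)P_E$ is compact on $\cA_{ij}$ for all $E$. Let $(i,j)$ be good, and let $k\notin\{i,j\}$. If $j\neq0$, take a row $w$ in $A_{kj}$ with spectrum in $(-\infty,-E)$. Each $x\in\cA_{ik}$ equals $\sum_la_lw_l^*$ with $a_l:=x(ww^*)^{-1}w_l\in\cA_{ij}$, and
$$P_Ee(x)P_E=\sum_lP_Ee(a_l)e(w_l^*)P_E.$$
So $(i,k)$ is good. If $i\neq0$, a row $v$ in $A_{ki}$ with spectrum in $(E,\infty)$ similarly gives $P_Ee(x)P_E=-\sum_lP_Ee(a_l)e(v_l)P_E$ for $x\in\cA_{kj}$, with $a_l:=v_l^*(vv^*)^{-1}x$. So $(k,j)$ is good. Starting from $(1,2)$ and $(2,1)$, we reach all pairs. Taking adjoints concludes the proof.
\end{proof}

For $\xi,\eta\in\cH_\fin$ and $i\neq j$, we call $a\mapsto\langle\eta,e(p_iap_j)\xi\rangle$ a \emph{coefficient} of $\pi$. We can now prove the localisation theorem.

\begin{theorem}\label{thm:localisation}
All coefficients of $\pi$ are discrete.
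\end{theorem}
\begin{proof}
Let first $\omega$ be a coefficient with $\xi\in Z\cH_E$ and $\eta\in\cH_E$. By Proposition~\ref{prop:compact} and Schauder's theorem, such coefficients with $\|\xi\|,\|\eta\|\leq1$ form a relatively compact subset of $\cA^*$. The flow acts on them by applying $e^{-itH}$ to $\xi$ and $\eta$. This gives (D1).

For (D2), take $k\notin\{0,i,j\}$. By Lemma~\ref{lemma:rows}, there is a band-limited family $w$ in $Ap_k$ with spectrum in $(-\infty,-E-R)$ and with $ww^*$ invertible. Let $x\in\cA[-R,R]$ and $y\in\cA$. Then $p_iyxp_j=\sum_la_lb_l$, where $a_l:=p_iy(ww^*)^{-1}w_l$ and $b_l:=w_l^*xp_j$. Since $e(b_l)^*\eta=0$, we get $\omega(yx)=\sum_l\langle\eta,e(a_l)e(b_l)\xi\rangle$. Hence
$$\|\omega(\,\cdot\,x)\|\leq C\sum_l\|e(w_l^*xp_j)\xi\|,$$
and (D2) follows from Proposition~\ref{prop:compact}.

For $\xi\in Z\cH_\fin$ and band-limited $c$, Lemma~\ref{lemma:factor} gives
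$$\langle\eta,T(a,c)\xi\rangle=\langle e(a^*)Z\eta,e(c)\xi\rangle-\langle e(c^*)Z\eta,e(a)\xi\rangle,$$
which is also discrete as a function of $a$. Let now $Y\in\UU$. Moving $e(a)$ to the right by \eqref{eq:relations}, we can write $e(a)Y\xi$ as a sum of terms $Y'e(L(a))\xi$ and $Y'T(L(a),c)\xi$, where $Y'\in\UU$ and $L$ is a sum of two-sided multiplications. As the discrete functionals form a bimodule, all coefficients with $\xi\in\UU Z\cH_\fin$ are discrete.

The space $\UU Z\cH_\fin$ is invariant under $e^{itH}$, and it is dense by Lemma~\ref{lemma:commutant}. Applying operators $\chi(H)$ and passing to limits, we obtain the result for all $\xi\in\cH_\fin$.
\end{proof}

\section{Minimal energy vectors}\label{section:minimal}

For a closed orbit $o$ and $k,l\in\ZZ$, let $x_{kl}\in M_o$ be the matrix unit $|\epsilon_k\rangle\langle\epsilon_l|$ in type $\infty$, and $\sum_{n\in\ZZ}|\epsilon_{k+nm}\rangle\langle\epsilon_{l+nm}|$ in type $m$. It has frequency $d_k-d_l$, and it is off-diagonal when $\epsilon_k$ and $\epsilon_l$ lie in different blocks. Let $M_\fin\subseteq M$ be the span of the $x_{kl}$ over all closed orbits. This is a weakly dense subalgebra.

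The Lie algebra $[M_\fin,M_\fin]$ is a direct sum of copies of $\mathfrak{sl}_\infty(\CC)$ and $\mathfrak{sl}_m(\CC[u,u^{-1}])$. Its universal central extension is $\g_\Gamma$ \cite{Ga80,Ka90}. The real root vectors of $\g_\Gamma$ lie over the $x_{kl}$ for which $k$ and $l$ define different vertices, and the positive ones are those with $k<l$. The Chevalley generators $\ee_k$ and $\ff_k$ lie over $x_{k,k+1}$ and $x_{k+1,k}$, and we set $\hh_k:=[\ee_k,\ff_k]$. Note that $\ee_k$ does not raise the energy, so that highest weight vectors have minimal energy.

Let $\pi$ be a locally bounded representation with discrete coefficients. Then $a\mapsto P_Ee(a)P_E$ factors through a normal map on $p_iMp_j$, which we denote in the same way. For an off-diagonal eigenoperator $x$ of frequency $\gamma$, the form $e(x)$ is an operator mapping $\cH_E$ boundedly into $\cH_{E+\gamma}$.

\begin{lemma}\label{lemma:KM}
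There is a unitary representation of $\g_\Gamma$ on $\cH_\fin$ in which the root vector over an off-diagonal $x_{kl}$ acts by $e(x_{kl})$. The closure of a submodule invariant under all $e^{itH}$ is invariant under $G^\sharp$.
\end{lemma}
\begin{proof}
Each element of $M_\fin$ is a weak limit in $M$ of a bounded net in some $A[-R,R]$. Passing to the limit in one variable at a time, we extend \eqref{eq:relations} to $M_\fin$. The pairs $(x,e(x))$ and $([x,x'],T(x,x'))$ then span a Lie algebra. Its first projection is onto $[M_\fin,M_\fin]$, and the kernel is central by \eqref{eq:relations}. The universal property of $\g_\Gamma$ now gives the representation.

Write $x_{kl}=[x_{kn},x_{nl}]$, with $\epsilon_n$ in a block containing neither $\epsilon_k$ nor $\epsilon_l$. The root vector over $x_{kl}$ then acts by $[e(x_{kn}),e(x_{nl})]$. This gives the stated formula and the unitarity.

As in Lemma~\ref{lemma:commutant}, the projection onto the closure of an $e^{itH}$-invariant submodule commutes with $P_Ee(x)P_E$ for all off-diagonal $x\in M_\fin$. By normality it commutes with $\UU$, and that lemma applies.
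\end{proof}

\begin{prop}\label{prop:hw}
Let $\pi$ be irreducible and locally bounded. Then $H$ has an eigenvector $\Omega$ that generates a dense $\g_\Gamma$-module isomorphic to $L(\la)$, with highest weight vector $\Omega$, for some finitely supported $\la\colon\Gamma\to\NN_0$.
\end{prop}
\begin{proof}
Lemma~\ref{lemma:KM} applies by Theorem~\ref{thm:localisation}. We use $\cV$, $Q$ and $\delta$ from Section~\ref{section:consequences}. Recall that, for an $\mathfrak{sl}_2$-triple $(\ee,\hh,\ff)$ with $\ff=\ee^*$,
\begin{equation}\label{eq:sl2}
0\leq\ee^n\ff^n=n!\,\hh(\hh-1)\cdots(\hh-n+1)\quad\text{on $\ker\ee$.}
\end{equation}

(1) \emph{For each $R$, all but finitely many real root vectors with frequency in $[-R,R]$ annihilate $\cV$.} Let $x=x_{kl}$ be off-diagonal with $e(x)Q\neq0$. Then $e(x)^*Q=0$ by \eqref{eq:gap}. The operator $\hh=[e(x)^*,e(x)]$ preserves $\cV$, where it equals $e(x)^*e(x)$. By \eqref{eq:sl2}, its spectrum on $\cV$ lies in $\NN_0$. Hence $\|e(x)Q\|\geq1$.

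On the other hand, $x\mapsto P_Ee(x)Q$ is normal and compact on $p_iMp_j$ by Proposition~\ref{prop:compact}. Any injective sequence of elements $x_{kl}$ is weakly null, so its image tends to $0$ in norm. This proves (1) for the off-diagonal root vectors.

For each $i$, fix a negative row $w$ in some $A_{ij}$, and let $[-R_1,0)$ contain the spectra of these rows. A basis vector $\epsilon_k$ in the $i$-th block is not annihilated by all $w_l^*$. So there is some $\epsilon_n$ in another block with $0<d_n-d_k\leq R_1$. If $\epsilon_l$ lies in the same block as $\epsilon_k$, the root vector over $x_{kl}$ acts by $[e(x_{kn}),e(x_{nl})]$. When $|d_k-d_l|\leq R$, both factors have frequency in $[-R-R_1,R+R_1]$, and each of them occurs for only finitely many $x_{kl}$. This proves (1). It also shows that $d_{k+1}-d_k\leq R_1$ for all $k$.

(2) Root vectors of frequency less than $-\delta$ annihilate $\cV$. By (1), all but finitely many of the positive real root vectors, and all but finitely many of the $\ff_k$, therefore annihilate $\cV$. Choose a finite subdiagram $\Delta\subseteq\Gamma$, made of entire cycles and of segments of components $A_\infty$, such that $\g_\Delta$ contains the exceptions. Let $\mathfrak u$ be the sum of the positive root spaces not contained in $\g_\Delta$. It is generated by real root vectors and is normalised by $\g_\Delta$.

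Let $\cW\subseteq\cH_\fin$ be the space of vectors annihilated by $\mathfrak u$ and by all $\ff_k$ with $k$ at distance at least $2$ from $\Delta$. It contains $\cV$, and it is invariant under $\g_\Delta$, under all $\hh_k$, and under the spectral projections of $H$. Let $E_0$ be the infimum of the spectrum of $H$ on $\overline\cW$. Choose $\eps>0$ smaller than all nonzero gaps $d_{k+1}-d_k$ with $k\in\Delta$, and consider the nonzero Hilbert space $\cW_0:=\cW\cap\cH_{E_0+\eps}$.

The $\ee_k$ with $k\in\Delta$ and nonzero gap annihilate $\cW_0$. The remaining vertices of $\Delta$ contain no cycle. They thus generate a finite-dimensional semisimple Lie algebra, which acts on $\cW_0$ by a bounded unitary representation, and hence has highest weight vectors there. So the subspace $\cW_1\subseteq\cW_0$ annihilated by all $\ee_k$, $k\in\Gamma$, is nonzero. The $\hh_k$ act on $\cW_1$ by commuting bounded self-adjoint operators, with spectrum in $\NN_0$ by \eqref{eq:sl2}, and all but finitely many of them vanish. Let $\cW_\la\neq0$ be a joint eigenspace.

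(3) The space $\cW_\la$ is invariant under $H$, and orthogonal subspaces of $\cW_\la$ generate orthogonal $\g_\Gamma$-modules. By Lemma~\ref{lemma:KM} and irreducibility, $\cW_\la$ has no nontrivial closed $H$-invariant subspace. Hence $\cW_\la=\CC\Omega$, and $\Omega$ generates a dense module. A unitary highest weight module is irreducible, so this module is $L(\la)$.
\end{proof}

\section{Characterisation of the irreducible positive energy representations}

\subsection{The representations \texorpdfstring{$\pi_\la$}{}}\label{subsection:Fock}
Let $\la\colon\Gamma\to\NN_0$ have finite support. For each vertex $k$, take $\la_k$ copies of its closed orbit, each with the projection $N_k$ and the Hamiltonian $h-d_k$. Denote the direct sum of all these by $(\sigma_\la,\cK_\la,N,h_\la)$. Let
$$\cF:=\Lambda\big((1-N)\cK_\la\oplus\overline{N\cK_\la}\big)$$
be the fermionic Fock space, with vacuum $\Omega_\la$ and number operator $\mathbf n$, and let $H_\la\geq0$ be the second quantisation of $|h_\la|$. Since $h_\la$ has compact resolvent and each mode is occupied at most once, $H_\la$ has compact resolvent, and
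\begin{equation}\label{eq:number}
\mathbf n\leq\eps H_\la+C_\eps\quad\text{for every $\eps>0$.}
\end{equation}

We recall the following facts from \cite[Chapter~10]{PS86}, \cite{CR87} and \cite{Ne10}. A bounded operator $x$ for which $[N,x]$ is Hilbert--Schmidt has a normally ordered second quantisation $J(x)$. The map $J$ is a projective Lie algebra representation, and
\begin{equation}\label{eq:J}
\|J(x)\Omega_\la\|=\|(1-N)xN\|_2,\qquad\pm J(x)\leq C_x(\mathbf n+1)\ \text{ if $x=x^*$.}
\end{equation}
It integrates to a projective representation of the Banach--Lie group $U_{\mathrm{res}}$ of unitaries whose commutator with $N$ is Hilbert--Schmidt, and $\Omega_\la$ is a smooth vector for it.

If $x$ is band-limited or lies in $M_\fin$, then $[N,\sigma_\la(x)]$ has finite rank. Hence $\g_\Gamma$ acts on $\cF_\fin$. By \eqref{eq:J}, we have $\ee_k\Omega_\la=0$ and $\|\ff_k\Omega_\la\|^2=\la_k$. So $\Omega_\la$ generates a copy of $L(\la)$, whose closure we denote by $\cH_\la$.

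Assume now that $\la$ is admissible. By the Closed Graph Theorem, $a\mapsto[N,\sigma_\la(a)]$ is continuous from $A$ to the Hilbert--Schmidt operators, so that $\sigma_\la\colon G\to U_{\mathrm{res}}$ is smooth. The group $e^{itH_\la}$ implements $\alpha$ and fixes $\Omega_\la$. We thus obtain a smooth positive energy representation $\pi_\la$ of $G^\sharp$ on the closed span of the orbit of $\Omega_\la$.

Its currents are the operators $J(\sigma_\la(a))$. Its coefficients are finite combinations of matrix entries of $\sigma_\la$, so it is locally bounded with discrete coefficients. By Lemma~\ref{lemma:KM}, its Hilbert space is $\cH_\la$. An operator commuting with $\pi_\la$ commutes with $\g_\Gamma$ on $(\cH_\la)_\fin=L(\la)$, so $\pi_\la$ is irreducible.

\subsection{The classification}

\begin{prop}\label{prop:identify}
Every irreducible locally bounded representation $\pi$ is equivalent to $\pi_\la$ for some admissible $\la$.
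\end{prop}
\begin{proof}
Proposition~\ref{prop:hw} provides a finitely supported $\la$ and a unitary $\cH\to\cH_\la$ intertwining $\g_\Gamma$ and, up to a constant, the Hamiltonians. By normality, this unitary carries $e(a)$ to $J(\sigma_\la(a))$ for all band-limited off-diagonal $a$. The spaces $\cH_E$ are finite-dimensional, so $\Omega\in\cD$. By \eqref{eq:J}, there is thus some $n$ with
$$\|(1-N)\sigma_\la(a)N\|_2=\|e(a)\Omega\|\leq C|a|_n.$$
By density and taking adjoints, $[N,\sigma_\la(a)]$ is Hilbert--Schmidt for all off-diagonal $a\in A$. These generate $A$, so $\la$ is admissible. Lemma~\ref{lemma:commutant}(2) concludes the proof.
\end{proof}

\begin{lemma}\label{lemma:back}
For every inner perturbation of $\alpha$, the Hamiltonian of $\pi_\la$ is bounded from below and has compact resolvent.
\end{lemma}
\begin{proof}
Up to a constant, this Hamiltonian equals $H_\la+J(\sigma_\la(y))$ on the smooth vectors, which form a core for it. By \eqref{eq:number} and \eqref{eq:J}, it dominates $\frac12H_\la-C$.
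\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm:A}.}
We have seen that each $\pi_\la$ is irreducible and has the stated properties. An equivalence between $\pi_\la$ and $\pi_{\la'}$ preserves the normalised Hamiltonians, and it preserves the currents since these are determined by their $S$-weights. By normality it is an isomorphism of $\g_\Gamma$-modules, so $\la=\la'$.

Let now $\pi$ be an irreducible positive energy representation. By Propositions~\ref{prop:perturb} and \ref{prop:bounded}, it is locally bounded for some inner perturbation $\alpha'$ satisfying (H1) and (H2). Apply Proposition~\ref{prop:identify} and Lemma~\ref{lemma:back} to $\alpha'$. As $\alpha$ is an inner perturbation of $\alpha'$, the original Hamiltonian has compact resolvent. By Proposition~\ref{prop:bounded}, $\pi$ is then locally bounded for $\alpha$ itself. Proposition~\ref{prop:identify}, applied to $\alpha$, shows that $\pi$ is equivalent to some $\pi_\la$. \hspace{\fill}\qedsymbol

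\begin{remark}\label{rem:normalisation}
Suppose that $\cA$ contains $4\times4$ matrix units that generate it as an ideal, but that they are not fixed by $\alpha$. Since $A$ is dense and closed under holomorphic functional calculus, we may take them in $A$. Averaging $D$ over the finite group $\Phi$ from Proposition~\ref{prop:perturb} gives an inner perturbation $\alpha'$ satisfying (H2). A representation with positive energy for $\alpha$ has positive energy for $\alpha'$, as the new Hamiltonian is an average of conjugates of $H$. For irreducible representations, the converse follows from Theorem~\ref{thm:A} and Lemma~\ref{lemma:back}.

The two flows have the same closed orbits, with the same types. They also have the same summable orbits. Indeed, if $[N_0,\sigma(y)]$ is Hilbert--Schmidt, then $h+\sigma(y)=h_0+z$, where $z$ is Hilbert--Schmidt and $h_0$ is a bounded perturbation of $h$ commuting with $N_0$. Take $r\in\RR$ outside the spectra of $h_0$ and $h_0+z$. The spectral projection of $h_0$ for $(-\infty,r)$ differs from $N_0$ by an operator of finite rank. It differs from that of $h_0+z$, up to sign, by the Hilbert--Schmidt operator
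$$\frac1{2\pi}\int_\RR(h_0+z-r-is)^{-1}z\,(h_0-r-is)^{-1}ds.$$
Hence the irreducible positive energy representations for $\alpha$ are still parametrised by the admissible functions on $\Gamma$.
\end{remark}

\begin{remark}\label{rem:sharp}
If $\alpha$ has a ground state, then it has a pure one \cite[\S5.3.3]{BR87}. The GNS representation of that state restricts to a nontrivial irreducible positive energy representation of $G^\sharp$, which need not be related to any closed orbit. For a ceiling state, one takes the complex conjugate representation. Thus (H1) cannot be dropped from Theorem~\ref{thm:A}. We also obtain a criterion valid without (H1): the group $G^\sharp$ has a nontrivial irreducible positive energy representation if and only if $\alpha$ has a ground state, a ceiling state, or a summable closed orbit.
\end{remark}

\section{Positive energy representations of loop groups and noncommutative tori}

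It remains to determine the closed orbits in the two examples from the introduction. In both cases, $A$ consists of the smooth vectors for an action of $\RR$ or $\RR^2$, and is therefore tame. It also contains a unitary eigenoperator of nonzero frequency, which implies (H1).

\medskip
\noindent
{\bf Proof of Corollary~\ref{cor:B}.}
The constant matrix units give (H2). The central unitary $t\mapsto e^{2\pi it}$ is not a scalar in any covariant representation, so there is no closed orbit of type $\infty$. The irreducible representations of $\cA$ are the evaluations at a point followed by an irreducible representation of $M_n(\cB)$. By Remark~\ref{rem:orbits}, the closed orbits thus correspond to the finite $\varphi$-orbits of classes of finite-dimensional irreducible representations of $\cB$, and they are all summable. An orbit of $d$-dimensional representations contributes a diagram $A^{(1)}_{nd-1}$ to $\Gamma$. By Theorem~\ref{thm:A}, an irreducible positive energy representation involves only finitely many of these orbits. The representations of $\cB$ that they contain define the required quotient. \hspace{\fill}\qedsymbol

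\medskip
\noindent
{\bf Proof of Corollary~\ref{cor:C}.}
The irrational rotation algebra is simple and has nonzero projections of arbitrarily small trace, and its projections are compared by their traces \cite{Ri81,Ri83}. It therefore contains $4\times4$ matrix units, and Remark~\ref{rem:normalisation} applies.

In any covariant representation, the spectrum of $h$ is invariant under $\ZZ\gamma_1+\ZZ\gamma_2$. If this group is dense, there is no closed orbit, which proves (1).

Otherwise, after changing the generators by an element of $\mathrm{SL}_2(\ZZ)$ and rescaling time, we may assume that $(\gamma_1,\gamma_2)=(0,1)$. In a closed orbit, choose a common unit eigenvector $\epsilon_0$ of $h$ and $\sigma(U)$. The vectors $\epsilon_k:=\sigma(V)^k\epsilon_0$ form an orthonormal basis with $d_k=d_0+k$. They are eigenvectors of $\sigma(U)$, whose eigenvalues run exactly once through an orbit of the irrational rotation of $\TT$. Conversely, each rotation orbit defines a closed orbit in this way. It is of type $\infty$, and it is summable by Remark~\ref{rem:orbits}. The vertices of $\Gamma$ are thus the points of $\TT$, which proves (2). \hspace{\fill}\qedsymbol

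\end{document}
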